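\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf SUMS OF RECIPROCAL POWERS MODULO A PRIME:\\ A COUNTING PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip30pt

\centerline{\bf Abstract}

\noindent Croot proved that, for fixed $\epsilon>0$ and $k\geq 1$, each
residue modulo a prime $p$ is a sum of boundedly many terms $1/x^k$ with
$1\leq x\leq p^\epsilon$. We give a short proof that uses only the pigeonhole
principle, the Cauchy--Schwarz inequality, and Chebyshev's lower bound for the
number of primes.

\baselineskip=15pt
\vskip30pt

\section*{I. Introduction}

Erd\H os and Graham \cite{erdos} asked whether boundedly many inverses of
positive integers up to $p^\epsilon$ suffice to represent, as a sum, any
residue modulo a prime $p$. Shparlinski \cite{shparlinski} showed that they
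do, building on work of Karatsuba \cite{karatsuba}, and Glibichuk
\cite{glibichuk} later gave a combinatorial proof with $O(\epsilon^{-2})$
terms for large $p$.

Croot \cite{croot} extended Shparlinski's theorem to inverses of $k$th powers.
He first constructs roughly $p^{1/(2k)}$ distinct sums. He then enlarges this
set to size $p^{2/3}$ with the sum-product theorem of Bourgain, Katz, and Tao
\cite{bkt}, and finishes with bilinear exponential sums. The simplest
alternative we know of in the literature is to apply to Croot's initial set
the theorem of Glibichuk and Konyagin \cite{gk} on sums of product sets. That
theorem rests on growth estimates such as
\begin{equation}\label{signed}
|AA+AA+AA-AA-AA-AA|\ \geq\ \tfrac12\min(|A|^2,p)
\end{equation}
for $A\subseteq{\mathbb Z}/p{\mathbb Z}$ (we quote the form in
\cite[Theorem 3.2]{green}). Our problem does not allow subtraction, however,
and to remove the minus signs Glibichuk and Konyagin need two more stages: an
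induction with Ruzsa's triangle inequality, and a separate covering theorem
from \cite{glibichuk}.

Our observation is that one use of the pigeonhole principle removes the minus
signs. If both $x$ and $s-x$ lie in $A$, then $-dx$ can be traded for
$d(s-x)$. This costs a translation by $ds$, which does not change the size of
a set. The outcome is the following estimate, proved from scratch in Section
III.

\begin{theorem}\label{growth}
Let $p$ be prime, let $A\subseteq{\mathbb Z}/p{\mathbb Z}$ be non-empty, and
put
$$
C\ =\ \{a_1b_1+\cdots+a_6b_6\ :\ a_i,b_i\in A\}.
$$
Then $|C|>p/2$ or $|C|^3>|A|^4/2$.
\end{theorem}

Here no differences occur, and the growth continues until more than half of
the residues are covered. So this one estimate replaces both the sum-product
theorem and the exponential sums in the proof of Croot's result, which we now
state. Call an integer $x$ {\it admissible} if $1\leq x\leq p^\epsilon$ and
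$p\nmid x$.

\begin{theorem}[Croot]\label{main}
Let $0<\epsilon\leq 1$, and let $k$ be a positive integer. There is an integer
$N=N(\epsilon,k)$ with the following property. For any prime $p$ and any
integer $a$, the congruence
$$
a\ \equiv\ \frac1{x_1^k}+\cdots+\frac1{x_m^k}\pmod p
$$
has a solution in admissible integers with $1\leq m\leq N$. One can take $m=N$,
unless $x^k\equiv1\pmod p$ for all admissible $x$.
\end{theorem}

\noindent{\bf Comments.} The statement in \cite{croot} has $m=N$ throughout,
which for the smallest primes must be read as $m\leq N$. Indeed, in the
exceptional case above (for example, $p=2$) every sum of exactly $N$ terms is
congruent to $N$. Taking $x=2$ shows that there are no exceptions with
$p>\max(2^k,2^{1/\epsilon})$.

Several ideas below are borrowed. The initial set, made from reciprocal powers
of primes in the manner of Karatsuba, and the plan of enlarging it by sums and
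products, are from \cite{croot}. Averaging over the sets $B+\xi B$ goes back to
\cite{bkt} and \cite{konyagin}. The step from $\xi-1$ to $\xi$ comes from the
proof of (\ref{signed}) in \cite{gk}, where the technique is credited to Tao
and Vu. Sets symmetric about $0$ appear in a hypothesis of Glibichuk's covering
theorem, and the sets $A\cap(s-A)$ are a standard device in additive
combinatorics. What we add is the use of these sets to eliminate subtraction,
and with it the later stages of the earlier arguments. We also choose $\xi$ so
that the two cases in the proof of (\ref{signed}) become one. We make no
attempt to obtain a good value of $N$.

\section*{II. Proof of Theorem \ref{main}}

Fix positive integers $J$ and $u$, depending only on $k$ and $\epsilon$, with
$$
(4/3)^J\ \geq\ 3k\qquad{\rm and}\qquad u\ \geq\ 2^J/\epsilon .
$$
Put $H=p^{1/(2ku)}$, and let $S_0$ be the set of residues modulo $p$ of the
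numbers
$$
\frac1{q_1^k}+\cdots+\frac1{q_u^k},\qquad
u<q_1<\cdots<q_u\leq H,\quad q_i\ {\rm prime}.
$$
Such a number lies strictly between $0$ and $1$, and its denominator in lowest
terms is $(q_1\cdots q_u)^k\leq\sqrt p$. Two different choices of primes
therefore give different reduced fractions $v/w$ and $v'/w'$, and these are
incongruent modulo $p$ because $0<|vw'-v'w|<p$. Since $H^u=p^{1/(2k)}$,
Chebyshev's bound $\pi(H)\gg H/\log H$ gives
\begin{equation}\label{seed}
|S_0|\ =\ \binom{\pi(H)-\pi(u)}{u}\ \geq\ 2p^{1/(3k)}
\end{equation}
for all $p\geq p_0(\epsilon,k)$. Assume for now that $p\geq p_0$.

For $0\leq j<J$, define
$$
S_{j+1}\ =\ \{a_1b_1+\cdots+a_6b_6\ :\ a_i,b_i\in S_j\}.
$$
Let $h_0=u$ and $h_{j+1}=6h_j^2$. Multiplying out, we see by induction that
each element of $S_j$ is a sum of exactly $h_j$ terms $1/x^k$ with
$1\leq x\leq H^{2^j}$. These $x$ are admissible, as
$H^{2^J}\leq p^{\epsilon/2}$.

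We claim that $|S_j|>p/2$ for some $j\leq J$. If not, Theorem \ref{growth}
gives $|S_{j+1}|/2>(|S_j|/2)^{4/3}$ for each $j<J$, and (\ref{seed}) leads to
the contradiction
$$
|S_J|/2\ >\ \bigl(p^{1/(3k)}\bigr)^{(4/3)^J}\ \geq\ p .
$$
For this $j$ and any residue $a$, the sets $S_j$ and $a-S_j$ must meet. Hence
every residue is a sum of exactly $2h_j$ terms $1/x^k$ with $x$ admissible.

Now take $N=\max(2h_J,p_0)$. If $p\geq p_0$, we represent $a-(N-2h_j)$ as above
and append $N-2h_j$ terms equal to $1$. If $p<p_0$, then $a$ is congruent to a
sum of between $1$ and $p$ terms equal to $1$. If moreover some admissible $x$
has $x^k\not\equiv1\pmod p$, then the $N$-term sums $i/x^k+(N-i)$, for
$0\leq i<p$, run through all residues. \hfill$\blacksquare$

\section*{III. Proof of Theorem \ref{growth}}

We have $|A+A|\leq|C|$. This is clear if $A=\{0\}$, and otherwise $C$ contains
$t(A+A)+4t^2$ for a non-zero $t\in A$. So some residue $s$ is the sum of at
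least $|A|^2/|C|$ ordered pairs from $A$. In other words, the set
$$
B\ =\ \{x\in A\ :\ s-x\in A\}
$$
has size $n\geq|A|^2/|C|$. It is enough to prove that
\begin{equation}\label{target}
|C|\ >\ \tfrac12\min(n^2,p),
\end{equation}
for then either $|C|>p/2$ or $|C|>n^2/2\geq|A|^4/(2|C|^2)$. As (\ref{target})
is trivial for $n=1$, we suppose that $n\geq2$.

For an integer $\xi$, let $r(\xi)$ count the solutions in
${\mathbb Z}/p{\mathbb Z}$ of
$$
a-b\ =\ \xi(c-d),\qquad a,b,c,d\in B,\quad c\neq d.
$$
Each quadruple with $c\neq d$ determines $\xi$ modulo $p$, so
$r(1)+\cdots+r(p)<n^4$. Let $\xi$ be the {\it least} positive integer with
$r(\xi)<n^4/p$. Then $r(\xi-1)>0$, by minimality if $\xi>1$, and because
$r(0)=n^2(n-1)$ if $\xi=1$.

The smallness of $r(\xi)$ makes the set $B+\xi B=\{x+\xi y:x,y\in B\}$ large.
Indeed, the equation $x+\xi y=x'+\xi y'$ has $n^2$ solutions in $B$ with
$y=y'$, and $r(\xi)$ with $y\neq y'$. By the Cauchy--Schwarz inequality,
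$$
|B+\xi B|\ \geq\ \frac{n^4}{n^2+r(\xi)}\ >\ \frac1{1/n^2+1/p}\ \geq\
\tfrac12\min(n^2,p).
$$

The positivity of $r(\xi-1)$ puts a copy of this set inside $C$. Fix
$a,b,c,d\in B$ with $c\neq d$ and $a-b=(\xi-1)(c-d)$. For all $x,y\in B$ we
have
\begin{align*}
&(c-d)(x+\xi y)+(b+2d)s\\
&\qquad=\ cx+d(s-x)+cy+d(s-y)+ay+b(s-y).
\end{align*}
The right side belongs to $C$, since $s-x$ and $s-y$ lie in $A$. Thus the
injective map $z\mapsto(c-d)z+(b+2d)s$ sends $B+\xi B$ into $C$, and
(\ref{target}) follows. \hfill$\blacksquare$

\end{document}
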